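\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\s}{{\mathrm{sc}}}
\newcommand{\pp}{\langle p\rangle}

\begin{document}

\title[Sharp estimates for cloaking in the time domain]{Sharp estimates for approximate cloaking of electromagnetic waves in the time domain}
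\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degree of visibility of the regularized transformation optics cloak for the time-dependent Maxwell equations. For a fixed lossy layer, Nguyen and Tran proved the bound $CT\rho^3$, on compact sets and up to time $T$, for sources with eleven time derivatives. They left the optimal regularity open. We prove the bound $C\rho^3$, for all time and in the whole exterior, for sources with three time derivatives, and we show that three are necessary. More generally, we obtain matching upper and lower bounds in terms of $\rho$, $T$, the regularity of the source, and the conductivity of the layer. We also identify the leading term of the scattered field.
\end{abstract}

\maketitle

\noindent{\bf Key words.} cloaking, transformation optics, Maxwell's equations, optimal regularity, resonance.

\medskip
\noindent{\bf AMS subject classification.} 35B34, 35B40, 35Q61, 78A45.

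\section{Introduction and statements of results}

The cloaks of Pendry, Schurig, and Smith \cite{Pen} and of Leonhardt \cite{Leo} guide waves around a region by means of a change of variables. The map of \cite{Pen}, which appeared earlier in the work of Greenleaf, Lassas, and Uhlmann \cite{GLU}, opens a point into a ball and produces singular materials. Kohn, Shen, Vogelius, and Weinstein \cite{KSVW} replaced the point by a ball of small radius $\rho$. The cloak is then regular but imperfect, and one asks how visible it is.

At a fixed frequency, this question was studied for acoustic waves in \cite{KOVW} and for electromagnetic waves in \cite{LZ, BLZ, NT1}, among other works. In the electromagnetic case, the optimal order is $\rho^3$ \cite{NT1}. A lossy layer is usually added because resonant objects can otherwise defeat the cloak \cite{KOVW, LZ}. In the time domain, Nguyen and Vogelius \cite{NV2} treated the wave equation using frequency-explicit estimates from \cite{NV1}. Their bound is uniform in time, with a constant depending on the ellipticity of the object and on the duration of the source. Nguyen and Tran \cite{NT} treated Maxwell's equations. Their estimate, recalled in \eqref{old}, is the best one that we know of for this problem. We refer to \cite{NV3} for a survey.

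We work in the setting of \cite{NT}, but allow the layer to have any constant conductivity $\sigma\ge0$. Let $B_r=\{x\in\R^3:|x|<r\}$. For $0<\rho<1$, let $F_\rho(x)$ be $x/\rho$ in $B_\rho$, $x$ outside $B_2$, and
\[
F_\rho(x)=\frac{2-2\rho+|x|}{2-\rho}\,\frac{x}{|x|}\quad\mbox{in }B_2\setminus B_\rho .
\]
With $F_*I=(DF\,DF^T/|\det DF|)\circ F^{-1}$, the medium is
\[
(\eps_c,\mu_c,\sigma_c)=\begin{cases}
(I,I,0)&\mbox{in }\R^3\setminus B_2,\\
({F_\rho}_*I,{F_\rho}_*I,0)&\mbox{in }B_2\setminus B_1,\\
(I,I,\sigma)&\mbox{in }B_1\setminus B_{1/2},\\
(\eps_O,\mu_O,0)&\mbox{in }B_{1/2}.
\end{cases}
\]
An \emph{object} is any pair $(\eps_O,\mu_O)$ of real, symmetric, bounded, measurable, uniformly elliptic matrix-valued functions. No constant below depends on the object.

Fix $R_0>2$. For $s\ge0$, let $X^s$ be the space of divergence-free currents $\JJ\in H^s(\R;[L^2(\R^3)]^3)$ that vanish for $t<0$ and for $x\notin B_{R_0}\setminus B_2$. Its norm is denoted by $\|\JJ\|_{H^s}$. Let $\UU_c=(\EE_c,\HH_c)\in C([0,\infty);[L^2(\R^3)]^6)$ be the weak solution of
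\begin{equation}\label{max}
\eps_c\partial_t\EE_c=\nabla\times\HH_c-\sigma_c\EE_c-\JJ,\qquad
\mu_c\partial_t\HH_c=-\nabla\times\EE_c,\qquad \UU_c(0,\cdot)=0,
\end{equation}
and let $\UU=(\EE,\HH)$ be the solution for the medium $(I,I,0)$. The scattered field is
\[
\WW=\big(DF_\rho^T\,(\EE_c\circ F_\rho),\,DF_\rho^T\,(\HH_c\circ F_\rho)\big)-\UU\quad\mbox{for }|x|>\rho .
\]
Thus $\WW=\UU_c-\UU$ outside $B_2$. For $\sigma=1$, $K\subset\subset\R^3\setminus\bar B_1$, and sources of finite duration, \cite[Theorem 1.1]{NT} gives
\begin{equation}\label{old}
\|\WW\|_{L^\infty((0,T);L^2(K))}\le CT\rho^3\|\JJ\|_{H^{11}} .
\end{equation}
We have stated \eqref{old} in the form used in its proof: the field is pulled back inside $B_2$, and the norm is that of the extension of $\JJ$ by zero. The optimal regularity of $\JJ$ is left open in \cite[Remark 1.4]{NT}.

Our results are expressed in terms of
\[
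\beta=\frac{\rho^4}{\sigma+1/T}.
\]

\begin{theorem}\label{thm1}
Let $0<\rho<1$, $\sigma\ge0$, and $2\le T\le\infty$, with $\sigma+1/T>0$. For $s\ge0$, $R>1$, every object, and every $\JJ\in X^s$,
\begin{equation}\label{main}
\|\WW\|_{L^\infty((0,T);L^2(\R^3\setminus B_R))}\le C\big(\rho^{\min\{s,3\}}+\beta^{\min\{s/4,1\}}+\beta\big)\|\JJ\|_{H^s},
\end{equation}
where $C$ depends only on $R$ and $R_0$. In particular, for $\sigma=1$,
\begin{equation}\label{main1}
\sup_{t>0}\|\WW(t,\cdot)\|_{L^2(\R^3\setminus B_R)}\le C\rho^3\|\JJ\|_{H^3}.
\end{equation}
\end{theorem}

Define the degree of visibility $\VV=\VV(\rho,\sigma,T,s)$ as the supremum of
\[
\|\UU_c-\UU\|_{L^\infty((0,T);L^2(\R^3\setminus B_2))}
\]
over all objects and all $\JJ\in X^s$ of norm one. The next result shows that \eqref{main} is optimal whenever cloaking takes place.

\begin{theorem}\label{thm2}
Let $s\ge0$. There are $\rho_0,c,C>0$, depending only on $s$ and $R_0$, such that the following holds for $0<\rho<\rho_0$, $\sigma\ge0$, and $7\le T\le\infty$.
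\begin{enumerate}
\item[i)] There is a nonzero $\JJ\in X^s$, supported in $0\le t\le 2$, such that, for every object,
\[
\|(\UU_c-\UU)(7,\cdot)\|_{L^2(B_4\setminus B_3)}\ge c\rho^{\min\{s,3\}}\|\JJ\|_{H^s}.
\]
\item[ii)] If $\sigma+1/T\ge\rho^4$, then
\[
c\big(\rho^{\min\{s,3\}}+\beta^{\min\{s/4,1\}}\big)\le\VV\le C\big(\rho^{\min\{s,3\}}+\beta^{\min\{s/4,1\}}\big).
\]
If $\sigma+1/T<\rho^4$, then $\VV\ge c$. Both lower bounds hold already for $\eps_O=\mu_O=I$.
\end{enumerate}
\end{theorem}

By i), the space $H^3$ in \eqref{main1} cannot be replaced by $H^s$ with $s<3$, even for one object, a bounded observation region, and a bounded time interval. This answers the question of \cite{NT}. Assertion ii) tells how much loss is needed. For $s>0$, one has $\VV\to0$ as $\rho\to0$ if and only if $(\sigma+1/T)/\rho^4\to\infty$. For $s\ge4$, one has $\VV=O(\rho^3)$ if and only if $\rho=O(\sigma+1/T)$. For such sources, a lossless cloak thus keeps the order $\rho^3$ up to times of order $\rho^{-1}$, and it fails at times of order $\rho^{-4}$.

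\begin{remark}
The term containing $\beta$ matters only when $\sigma+1/T$ is small. We prove that it is sharp for the norm on the whole exterior. We do not claim this for bounded observation regions.
\end{remark}

The last result gives the leading term. For $x\ne0$, set $(\Pi_e,\Pi_m)(t,x)=|x|^{-1}\UU(t-|x|,0)$ and
\[
\UU_d=\big(\nabla\times(\nabla\times\Pi_e-\partial_t\Pi_m),\ \nabla\times(\nabla\times\Pi_m+\partial_t\Pi_e)\big).
\]
This is the field of an electric and a magnetic dipole at the origin, with moments $4\pi\EE(t,0)$ and $4\pi\HH(t,0)$. It depends neither on the object nor on $\sigma$. For small inclusions of fixed contrast at a fixed frequency, dipole formulas are classical \cite{AVV}.

\begin{theorem}\label{thm3}
Fix $\sigma\ge0$ and $2\le T\le\infty$ with $\sigma+1/T>0$, and let $\JJ\in X^3$. As $\rho\to0$,
\[
\rho^{-3}(\UU_c-\UU)\to\UU_d\quad\mbox{in }L^\infty((0,T);L^2(\R^3\setminus B_2)),
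\]
uniformly with respect to the object.
\end{theorem}

As in \cite{NV2, NT}, we derive the results from estimates that are explicit in the frequency. As in \cite{BLZ, NT}, the dissipation in the layer is used to control traces. We use the Laplace transform on the line $\Re p=1/T$, a standard device in transient scattering (see, e.g., \cite{BH}), so that no radiation condition is needed. We expand the fields in spherical harmonics outside the object. The object couples the modes, but it enters only through the sign of the total energy flux. The main point is to measure the flux of propagating modes at a fixed distance, and that of evanescent modes on $\partial B_\rho$. This yields a bound that does not grow with the frequency, in the spirit of the exterior resolvent estimates of \cite{CV}. Low frequencies are treated in the time domain by an identity which is the first step of Chu's equivalent circuit \cite{Chu}. This step makes the estimate uniform in both the time and the object.

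Section~\ref{sec-freq} contains the frequency analysis. Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{sec-1}, \ref{sec-2}, and \ref{sec-3}, respectively.

\section{Frequency analysis}\label{sec-freq}

It suffices to consider $1<R\le2$. Set $a=(1+R)/2$, and let $b_0<\nu<r_0$ divide $(1,a)$ into four equal parts; thus $1<\nu\le5/4$. In Sections~\ref{sec-freq} and \ref{sec-1}, the positive constants $c$ and $C$ depend only on $R$ and $R_0$. For $p=\eta+i\omega$ with $\eta>0$, we write
\[
\pp=1+|p|,\quad\theta=\frac{|p|}{\pp},\quad k=\rho\pp,\quad\delta=\sigma+\eta,\quad m=\min\{k,\delta,1\},\quad e_\rho=\rho^3+\frac{\rho^4}{\delta}.
\]
Note that $\rho^4/m\le e_\rho$. Let $J\in[L^2(\R^3)]^3$ be divergence-free and vanish outside $B_{R_0}\setminus B_2$, and let $\|J\|$ be its $L^2$-norm. By the Lax--Milgram lemma, the system
\begin{equation}\label{maxp}
(p\eps_c+\sigma_c)E_c=\nabla\times H_c-J,\qquad p\mu_cH_c=-\nabla\times E_c
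\end{equation}
has a unique solution $U_c=(E_c,H_c)\in[H(\curl,\R^3)]^2$. We define the free field $U=(E,H)$ and the scattered field $W$ as before. By the invariance of Maxwell's equations, $W$ solves the source-free vacuum equations in $|x|>\rho$.

We recall the expansion in vector spherical harmonics, see, e.g., \cite[Chapter 2]{KH}. Let $Y$ run through an orthonormal basis of real spherical harmonics of degrees $n\ge1$. Set $r=|x|$, $\mathbf e=x/r$, $\lambda=\sqrt{n(n+1)}$, $\Psi=\lambda^{-1}\nabla_{S^2}Y$, and $\Phi=\mathbf e\times\Psi$. In a shell filled with the medium $(I,I,\varsigma)$, $\varsigma\in\{0,\sigma\}$, a source-free solution is an orthogonal sum of \emph{modes}
\[
\frac1r\big(u\Phi,\ v\Psi+wY\mathbf e\big)\quad\mbox{(TE)},\qquad
\frac1r\big(v\Psi+wY\mathbf e,\ -u\Phi\big)\quad\mbox{(TM)}.
\]
The degree zero is absent because both fields are curls. The coefficients depend on $r$ and satisfy
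\begin{equation}\label{ode}
u'=Zv,\qquad Zw=\lambda u/r,\qquad u''=\big(p(p+\varsigma)+\lambda^2/r^2\big)u,
\end{equation}
where $Z=p$ for TE modes and $Z=p+\varsigma$ for TM modes. Unlabelled sums run over all modes. The squared $L^2(\partial B_r)$-norm of the field is $\sum(|u|^2+|v|^2+|w|^2)$, and its inward Poynting flux is $\sum\Re(u\bar v)$. In vacuum, we also use
\[
y=v+\frac n\lambda w .
\]
For $\varsigma=0$, it follows from \eqref{ode} that
\begin{gather}
u'=py-\frac nru,\qquad y'=pu+\frac nry,\qquad(r^{n+1}w)'=\lambda r^ny,\label{dirac}\\
\big(\Re(u\bar v)\big)'=\eta\big(|u|^2+|v|^2+|w|^2\big).\label{flux}
\end{gather}
The coefficients of $U$ carry the superscript $0$, those of $W$ the superscript sc, and those of $U+W$ none. We prove the following two results.

\begin{proposition}\label{pro1}
For all $p$ with $\Re p>0$,
\[
\Big(\sum|u^\s(a)|^2\Big)^{1/2}\le C\min\Big\{1+\frac{\rho^4}\delta,\ k^3+\frac{k^4}\delta\Big\}\|J\|.
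\]
\end{proposition}

\begin{proposition}\label{pro2}
If moreover $|p|\le3/4$, then
\[
\sum n^3|y^0(\rho)|^2\le C\rho^2\|J\|^2\quad\mbox{and}\quad\sum n^{-1}|u^\s(\rho)|^2\le C\rho^{-2}e_\rho^2\|J\|^2.
\]
\end{proposition}

\subsection{Some useful lemmas}

A vacuum mode is called \emph{outgoing} if it is square integrable at infinity. Then $u$ is a multiple of $\zeta_n(pr)$, where
\[
\zeta_n(z)=e^{-z}\sum_{j=0}^n\frac{(n+j)!}{j!\,(n-j)!}(2z)^{-j}.
\]
We use the classical identities $\zeta_n'+n\zeta_n/z=-\zeta_{n-1}$ and, for real $\xi\ne0$,
\begin{equation}\label{modulus}
|\zeta_n(i\xi)|^2=\sum_{j=0}^nc_{n,j}\,\xi^{-2j},\qquad c_{n,j}=\frac{(2j)!\,(n+j)!}{4^j(j!)^2(n-j)!};
\end{equation}
see \cite[\S\S10.49, 10.51]{DLMF}. For $r\le b$, set $\gamma_n(r,b)=(r/b)^ne^{|p|(b-r)}$.

\begin{lemma}\label{lem-out}
For an outgoing mode, $|u|$ is nonincreasing, and
\[
\Re(u\bar v)\le0,\qquad|y|\le|u|,\qquad|u+v|\le\frac n{|p|r}|u|,\qquad|u(b)|\le\gamma_n(r,b)|u(r)|\quad(r\le b).
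\]
\end{lemma}

\begin{proof}
By \eqref{flux}, $\Re(u\bar v)<0$ unless the mode vanishes. Together with \eqref{modulus}, this shows that $\zeta_n$ has no zero in $\Re z\ge0$. From $\zeta_n''=(1+\lambda^2/z^2)\zeta_n$, we get
\[
\frac d{d\xi}|(\zeta_n+\zeta_n')(i\xi)|^2=\frac{\lambda^2}{\xi^2}\frac d{d\xi}|\zeta_n(i\xi)|^2.
\]
Integrating from infinity gives
\[
\xi^2|(\zeta_n+\zeta_n')(i\xi)|^2=\lambda^2\sum_{j=0}^n\frac j{j+1}c_{n,j}\,\xi^{-2j}\le n^2|\zeta_n(i\xi)|^2 .
\]
The numbers $c_{n,j}$ are positive and nondecreasing in $n$. Hence, for $l\ge1$, the rational functions
\[
\frac{\zeta_{n-1}(z)}{\zeta_n(z)},\qquad\frac{z(\zeta_n+\zeta_n')(z)}{n\zeta_n(z)},\qquad\frac{e^{(l-1)z}\zeta_n(lz)}{\zeta_n(z)}
\]
have modulus at most one on the imaginary axis. They have no pole in $\Re z\ge0$ or at infinity, so the same bound holds in $\Re z\ge0$. Since $(u,v,y)$ is a multiple of $(\zeta_n,\zeta_n',-\zeta_{n-1})(pr)$, only the last inequality remains. It follows from $(|u|^2)'\le2(|p|-n/r)|u|^2$, a consequence of \eqref{dirac} and $|y|\le|u|$.
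\end{proof}

\begin{lemma}\label{lem-in}
We have
\begin{equation}\label{free}
\|U\|_{L^\infty(B_1)}\le C\pp\|J\|\quad\mbox{and}\quad\|U\|_{L^2(B_2)}\le C\|J\|.
\end{equation}
Moreover, if $0<r\le b<2$ and $|p|b\le n$, then
\begin{equation}\label{reg}
|w^0(r)|\le|y^0(r)|\le\gamma_n(r,b)|y^0(b)|.
\end{equation}
\end{lemma}

\begin{proof}
With $G=e^{-p|x|}/(4\pi|x|)$, we have $E=-pG*J$ and $H=\nabla\times(G*J)$, which gives the first bound. Next, $U$ is the Laplace transform of the free Maxwell evolution with initial data $(-J,0)$. This evolution has constant $L^2$-norm and, by Huygens' principle, vanishes in $B_2$ for $t>R_0+2$. This gives the second bound.

The coefficients of $U$ vanish at $r=0$. On $(0,b)$, \eqref{dirac} yields
\[
(|y^0|^2-|u^0|^2)'\ge2(n/r-|p|)(|y^0|^2+|u^0|^2)\ge0 .
\]
Thus $|u^0|\le|y^0|$, and then $(|y^0|^2)'\ge2(n/r-|p|)|y^0|^2\ge0$. This proves the second inequality of \eqref{reg}. The first follows from $w^0(r)=\lambda r^{-n-1}\int_0^r\xi^ny^0\,d\xi$ and the monotonicity of $|y^0|$.
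\end{proof}

In $B_\rho$, the pull-back of $U_c$ is $\rho^{-1}U_c(\cdot/\rho)$. By the continuity of tangential traces, $u(\rho)$ and $v(\rho)$ are therefore the values at $r=1$ of the corresponding coefficients of $U_c$ in the layer. For each mode, let $D$ be $\delta$ times the squared $L^2(B_1\setminus B_{1/2})$-norm of that mode of $E_c$. An integration by parts in $B_1$ gives
\begin{equation}\label{passive}
\sum\Re(u\bar v)(\rho)=\int_{B_1}\eta\big(\eps_cE_c\cdot\bar E_c+\mu_cH_c\cdot\bar H_c\big)+\sigma_c|E_c|^2\ \ge\ \sum D .
\end{equation}
The first series converges absolutely by the trace theorem in $H(\curl)$.

\begin{lemma}\label{lem-layer}
With $v$ and $w$ evaluated at $r=\rho$, we have
\begin{equation}\label{layer1}
D\ge c\,\frac{\min\{\delta,1\}}n|v|^2\quad\mbox{\rm(TM)},\qquad
D\ge c\,\frac{\theta^2\min\{\delta,1\}}{n^3(1+\sigma/\pp)}|v|^2\quad\mbox{\rm(TE)},
\end{equation}
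and, for both types,
\begin{equation}\label{layer2}
D\ge c\,n^{-3}\theta^2m\min\{|v|,|w|\}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be the $u$-coefficient of $U_c$ on $(1/2,1)$; norms in this proof are in $L^2(1/2,1)$. Then $\varphi''=q\varphi$, where $q=\kappa^2+\lambda^2/r^2$, $\kappa^2=p(p+\sigma)$, and $\Re\kappa\ge0$. Set
\[
M=|\kappa|+\lambda,\qquad\ell=\Re\kappa+\lambda,\qquad F=|\varphi'|^2+M^2|\varphi|^2 .
\]
Since $\big|\kappa^2+|\kappa|^2\big|=2|\kappa|\Re\kappa$, we have $|q+M^2|\le5M\ell$. Hence $|F'|=2|\Re((q+M^2)\varphi\bar\varphi')|\le5\ell F$, and
\[
\int_{1/2}^1F\,dr\ge cF(1)/\ell .
\]
We apply the interpolation inequality $\|f'\|\le C(M^{-1}\|f''\|+M\|f\|)$ to $\varphi$ and to $\varphi'$. As $|q|\le4M^2$ and $|q'|\le16\lambda^2$, this gives
\[
\|\varphi'\|\le CM\|\varphi\|,\qquad
|\kappa|^2\|\varphi\|\le\|\varphi''\|+4\lambda^2\|\varphi\|\le C\big(M\|\varphi'\|+\lambda^2\|\varphi\|\big).
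\]
The second estimate implies $M\|\varphi\|\le C(\|\varphi'\|+\lambda\|\varphi\|)$. Thus both $M^2\|\varphi\|^2$ and $\|\varphi'\|^2+\lambda^2\|\varphi\|^2$ are at least $cF(1)/\ell$. Now $D\ge\delta|Z|^{-2}(\|\varphi'\|^2+\lambda^2\|\varphi\|^2)$ for TM modes, and $D=\delta\|\varphi\|^2$ for TE modes. Therefore
\begin{equation}\label{layer3}
D\ge c\frac\delta\ell|v|^2\quad\mbox{(TM)},\qquad D\ge c\frac\delta\ell\Big(|u|^2+\frac{|p|^2}{M^2}|v|^2\Big)\quad\mbox{(TE)}.
\end{equation}
We have $2(\Re\kappa)^2=|p||p+\sigma|+\eta\delta-\omega^2\le(\eta+\delta)^2/2$. Thus $\Re\kappa\le\delta$ and $\delta/\ell\ge c\min\{\delta,1\}/n$. Since $M^2\le Cn^2\pp(\pp+\sigma)$, we obtain \eqref{layer1}.

This implies \eqref{layer2}, except for TE modes with $\sigma>\pp$. In that case, \eqref{layer3} and $\ell\le M$ give
\[
D\ge c\,\sigma|p|M^{-2}|u||v|\ge c\,n^{-2}\theta|u||v| ,
\]
and we conclude by $|u(\rho)|=\theta k|w(\rho)|/\lambda$.
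\end{proof}

The main lemma of this section is the following.

\begin{lemma}\label{lem-key}
Divide the modes into two sets $\PP$ and $\QQ$ such that $n\le\nu|p|$ on $\PP$ and $n\ge\nu|p|\rho$ on $\QQ$. For $r_0<r_1<a$,
\[
\sum_{\PP}|u^\s(a)|^2+\frac m{k^2}\sum_{\QQ}\frac{|u^\s(\rho)|^2}n\le C\sum_{\PP}\big(|u^0|^2+|v^0|^2\big)(r_1)+C\frac{k^2}m\sum_{\QQ}n^3|y^0(\rho)|^2 .
\]
\end{lemma}

\begin{proof}
For a mode in $\PP$, Lemma~\ref{lem-out} gives $|u^\s+v^\s|\le(\nu/r_0)|u^\s|$ at $r_1$. Hence $|v^\s|\le2|u^\s|$ and $\Re(u^\s\bar v^\s)\le-c|u^\s|^2$ there. By \eqref{flux}, Young's inequality, and the monotonicity of $|u^\s|$,
\begin{equation}\label{keyP}
\Re(u\bar v)(\rho)\le\Re(u\bar v)(r_1)\le C\big(|u^0|^2+|v^0|^2\big)(r_1)-c|u^\s(a)|^2 .
\end{equation}

For a mode in $\QQ$, we evaluate all functions at $\rho$. We have $|y^\s|\le|u^\s|\le\nu^{-1}(n/\lambda)|w^\s|$. By the definition of $y$,
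\begin{equation}\label{evan}
c|w^\s|\le|v^\s|\le2|w^\s|,\qquad\mbox{while}\quad|u^\s|=\theta k|w^\s|/\lambda .
\end{equation}
Set $N=|y^0(\rho)|$. By \eqref{reg}, $|w^0|\le N$, $|v^0|\le2N$, and $|u^0|\le\theta kN$. In particular, $|w^\s|\le C(\min\{|v|,|w|\}+N)$. Using $\Re(u^\s\bar v^\s)\le0$ and \eqref{layer2}, and then Young's inequality and $m\le k$, we obtain
\begin{equation}\label{keyQ}
\begin{aligned}
\Re(u\bar v)-D&\le C\theta kN(N+|w^\s|)+CmN^2-c\,n^{-3}m\theta^2|w^\s|^2\\
&\le C\frac{k^2}mn^3N^2-c\frac m{k^2n}|u^\s|^2 .
\end{aligned}
\end{equation}
The conclusion follows by summing \eqref{keyP} and \eqref{keyQ} and applying \eqref{passive}.
\end{proof}

\subsection{Proof of Propositions~\ref{pro1} and \ref{pro2}}

Assume first that $k\le1/2$. Take $\PP=\emptyset$ and $b=1/\pp$. Then $\gamma_n(\rho,b)\le3k^n$, and Lemmas~\ref{lem-out} and \ref{lem-in} give
\begin{equation}\label{small}
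|u^\s(a)|\le3k^n|u^\s(\rho)|,\qquad|y^0(\rho)|\le3k^n|y^0(b)|,\qquad\sum|y^0(b)|^2\le C\|J\|^2 .
\end{equation}
By Lemma~\ref{lem-key},
\[
\sum|u^\s(a)|^2\le Ck^2\sum\frac{|u^\s(\rho)|^2}n\le C\frac{k^6}{m^2}\sum n^3|y^0(\rho)|^2\le C\frac{k^8}{m^2}\|J\|^2 .
\]
Since $k^4/m\le k^3+k^4/\delta$, this is the second bound of Proposition~\ref{pro1} for $k\le1/2$.

Now let $p$ be arbitrary, and let $\PP$ consist of the modes with $n\le\nu|p|$. By \eqref{free}, there are $b\in(b_0,\nu)$ and $r_1\in(r_0,a)$ such that the $L^2$-norms of $U$ on $\partial B_b$ and $\partial B_{r_1}$ are at most $C\|J\|$. The function $\phi(r)=re^{-r/\nu}$ increases on $(0,\nu)$, so $q_0:=\phi(1)/\phi(b_0)<1$. On $\QQ$, we have $|p|\le n/\nu$, $k\le2n\rho$, and
\begin{equation}\label{gamma}
\gamma_n(\rho,b)\le\big(\phi(\rho)/\phi(b)\big)^n\le C\rho\,q_0^n .
\end{equation}
Since $\rho^4/m\le e_\rho$, Lemmas~\ref{lem-out} and \ref{lem-in} show that, on $\QQ$,
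\[
\frac{k^2}mn^3|y^0(\rho)|^2\le Ce_\rho|y^0(b)|^2,\qquad|u^\s(a)|^2\le|u^\s(b)|^2\le Ce_\rho\frac m{k^2n}|u^\s(\rho)|^2 .
\]
Lemma~\ref{lem-key} then yields $\sum|u^\s(a)|^2\le C(1+e_\rho)^2\|J\|^2$. This is the first bound of Proposition~\ref{pro1}, and it implies the second when $k>1/2$.

Finally, if $|p|\le3/4$, then this set $\PP$ is empty and $k\le2\rho$. The first estimate of Proposition~\ref{pro2} follows from \eqref{reg} and \eqref{gamma}. The second follows from the first and Lemma~\ref{lem-key}, because $k^2/m\le4e_\rho/\rho^2$. \qed

\section{Proof of Theorem~\ref{thm1}}\label{sec-1}

The case $T=\infty$ follows by passing to the limit, so let $T<\infty$ and $\eta=1/T\le1/2$. Then $\rho^4/\delta=\beta$, and $e^{\eta t}\le3$ for $t\le T$. Set
\[
\|f\|_\eta=\|e^{-\eta t}f\|_{L^2(\R)},\qquad\hat f(p)=\int_\R e^{-pt}f(t)\,dt,
\]
so that $2\pi\|f\|_\eta^2=\int|\hat f(\eta+i\omega)|^2d\omega$. We use the same notation for functions with values in $L^2$. We call $f$ \emph{band-limited} if $\|f\|_\eta<\infty$ and $\hat f(\eta+i\omega)=0$ for large $|\omega|$.

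System \eqref{max} defines a contraction semigroup for the energy norm. For a source on the whole time axis with $\|\JJ\|_\eta<\infty$, we define the fields by Duhamel's formula starting from $-\infty$. Their transforms are the fields of Section~\ref{sec-freq} with $J=\hat\JJ(p)$. For a fixed medium and a fixed $t$, the fields depend continuously in $L^2$ on $\JJ$ in the norm $\|\cdot\|_\eta$. If $\JJ$ is band-limited, they are smooth in $t$ with values in $H(\curl)$, and they are $O(e^{\eta t})$ as $t\to-\infty$. This justifies the energy identities below. In this section, the coefficients of the modes are functions of $(t,r)$, and their transforms carry hats.

\begin{lemma}\label{lem-time}
Let $\ZZ$ be a band-limited solution of the source-free vacuum equations in $|x|>\rho$, with coefficients $u,v,w,y$. For $t\le T$, each mode satisfies $\Re\int_{-\infty}^t(u\bar y)(\cdot,\rho)\le0$, and
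\begin{equation}\label{ext}
\|\ZZ(t,\cdot)\|_{L^2(\R^3\setminus B_R)}^2\le C\sum\Big(\|u(\cdot,a)\|_\eta^2+(a/R)^{2n}|w(t,a)|^2\Big)\le C\int_\R\theta^{-2}\sum|\hat u(p,a)|^2d\omega .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dirac}, $\partial_t(|u|^2+|y|^2)=2\partial_r\Re(u\bar y)$. The modes of $\hat\ZZ$ are outgoing, so $|\hat y|\le|\hat u|$. Hence, for $b\ge\rho$,
\[
\int_b^\infty(|u|^2+|y|^2)(t,r)\,dr=-2\Re\int_{-\infty}^t(u\bar y)(\cdot,b)\le C\|u(\cdot,b)\|_\eta^2 .
\]
The choice $b=\rho$ gives the first assertion. Again by \eqref{dirac},
\[
w(t,r)=(a/r)^{n+1}w(t,a)+\lambda r^{-n-1}\int_a^r\xi^ny(t,\xi)\,d\xi .
\]
By Hardy's inequality and $\lambda\le n+1/2$, the $L^2(a,\infty)$-norm of the last term is at most that of $y(t,\cdot)$. Since $|v|\le|y|+|w|$, the first inequality of \eqref{ext} follows. The second holds because $a<R$ and
\[
|w(t,a)|\le Cn\int_\R|p|^{-1}|\hat u(p,a)|\,d\omega\le Cn\Big(\int_\R\theta^{-2}|\hat u(p,a)|^2d\omega\Big)^{1/2}.\qedhere
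\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm1}.} We may assume that $s\le4$. Set $\Lambda=\rho^{\min\{s,3\}}+\beta^{s/4}+\beta$. The minimum in Proposition~\ref{pro1} is at most
\[
\beta+\min\{1,k^3\}+\min\{1,\beta\pp^4\}\le\Lambda\pp^s .
\]
On the support of $\JJ$, the weight $e^{-\eta t}$ agrees with a function bounded in $C^4(\R)$ uniformly in $\eta$. Hence $\|e^{-\eta t}\JJ\|_{H^s}\le C\|\JJ\|_{H^s}$, and
\begin{equation}\label{trace}
\sum\|u^\s(\cdot,a)\|_\eta^2\le C\Lambda^2\|\JJ\|_{H^s}^2 .
\end{equation}
Write $\JJ=\JJ_1+\JJ_2$, where $\hat\JJ_1$ is the restriction of $\hat\JJ$ to $|\omega|\le1/2$. For $|\omega|>1/2$, we have $\theta\ge1/3$. We apply \eqref{ext} and \eqref{trace} to band-limited truncations of $\JJ_2$ and pass to the limit. This proves \eqref{main} for the field generated by $\JJ_2$.

In the rest of the proof, all fields are generated by $\JJ_1$, so that $|p|\le3/4$, and $t\le T$. We normalize $\|\JJ_1\|_\eta\le1$. Proposition~\ref{pro1} gives $\sum\|u^\s(\cdot,a)\|_\eta^2\le Ce_\rho^2$, and $e_\rho\le\Lambda$. By \eqref{ext}, it remains to show that
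\begin{equation}\label{goal}
\sum|w^\s(t,a)|^2\le Ce_\rho^2 .
\end{equation}
By Lemma~\ref{lem-out}, $|\hat y^\s(p,r)|\le C(\rho/r)^n|\hat u^\s(p,\rho)|$ for $\rho\le r\le a$. The last equation of \eqref{dirac} then gives
\[
|\hat w^\s(p,a)-(\rho/a)^{n+1}\hat w^\s(p,\rho)|\le Cn(\rho/a)^n|\hat u^\s(p,\rho)| .
\]
Inverting the transform and using $a>1$ and Proposition~\ref{pro2}, we get
\begin{equation}\label{wa}
\sum|w^\s(t,a)|^2\le C\rho^4\sum n^{-1}|w^\s(t,\rho)|^2+Ce_\rho^2 .
\end{equation}

We now evaluate all coefficients at $r=\rho$. Since $u=\rho\,\partial_tw/\lambda$, the definition of $y$ gives
\[
\frac\rho{2(n+1)}|w(t)|^2+\Re\int_{-\infty}^tu\bar v=\Re\int_{-\infty}^tu\bar y\le C\big(\rho\|y^0\|_\eta^2+\|u^\s\|_\eta\|y^0\|_\eta\big).
\]
In the inequality, we dropped $\Re\int_{-\infty}^tu^\s\bar y^\s\le0$ and used $|\hat u^0|\le\rho|\hat y^0|$ and $|\hat y^\s|\le|\hat u^\s|$. The sum of the terms $\Re\int_{-\infty}^tu\bar v$ is the energy stored in $B_1$ at time $t$ plus the energy dissipated there, so it is nonnegative. By the Cauchy--Schwarz inequality and Proposition~\ref{pro2},
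\[
\rho\sum n^{-1}|w(t)|^2\le C(\rho^3+e_\rho)\le Ce_\rho .
\]
Also $\sum|w^0(t)|^2\le C\sum\|y^0\|_\eta^2\le C\rho^2$. Hence the right-hand side of \eqref{wa} is at most $C(\rho^3e_\rho+\rho^6+e_\rho^2)\le Ce_\rho^2$. This proves \eqref{goal}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec-2}

We take $R=2$ and allow constants to depend on $s$. We may use complex sources, since one can pass to their real or imaginary parts.

\subsection{A family of sources}

Fix a TM mode of degree one. Choose $\chi\in C_c^\infty((2,\min\{3,R_0\}))$ with $\int\chi\,dr=1$ and $\int r^{-1}\chi\,dr=0$. For $h\in C_c^\infty((3,\infty))$, set
\[
j(t,r)=h(t+r)\chi(r),\qquad\JJ=\nabla\times(r^{-1}j\Phi),\qquad f=h' .
\]
Then $\JJ\in X^s$ and $\|\JJ\|_{H^s}\le C\|h\|_{H^{s+1}(\R)}$. The free field consists of the chosen mode only. In the frequency domain, its coefficients satisfy
\[
py^0=(\partial_r+1/r)(u^0+\hat j),\qquad pu^0=(\partial_r-1/r)y^0 .
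\]
Thus $(p^2-\partial_r^2)y^0=p(\partial_r+1/r)\hat j$, with $y^0(0)=0$ and $\hat j=e^{pr}\chi\hat h$. For $r<2$, this gives
\[
y^0(r)=\sinh(pr)\int e^{-p\xi}(p+1/\xi)\hat j(p,\xi)\,d\xi=\hat f\sinh(pr).
\]
Hence $(u^0,v^0)=\hat f\,(\psi,\psi')(pr)$, where $\psi(z)=\cosh z-z^{-1}\sinh z$.

The same mode of the scattered field has the form
\[
(u^\s,v^\s)=-\hat g\,(\zeta_1,\zeta_1')(pr),\qquad y^\s=\hat ge^{-pr}.
\]
In the time domain, $y^\s(t,r)=g(t-r)$. Therefore $g(t)=0$ for $t<-1$, and
\begin{equation}\label{obs}
\|g\|_{L^2(t-r'',\,t-r')}\le\sqrt2\,\|\WW(t,\cdot)\|_{L^2(\{r'<|x|<r''\})}\qquad(2\le r'<r''\le\infty).
\end{equation}
Set $z=\rho p$ and
\[
\tau(z)=-\frac{\zeta_1(z)}{\zeta_1'(z)}=\frac{z(1+z)}{1+z+z^2},\qquad\Theta(z)=-\frac1{\zeta_1'(z)}=\frac{z^2e^z}{1+z+z^2}.
\]
By Lemma~\ref{lem-out}, $\Re\tau\ge0$. Since $\psi\zeta_1'-\psi'\zeta_1=-1$, the total coefficients at $r=\rho$ satisfy
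\begin{equation}\label{thev}
u+\tau(z)v=\Theta(z)\hat f,\qquad\hat g=\Theta(z)\big(v-\psi'(z)\hat f\big).
\end{equation}
In what follows, $h_0\in C_c^\infty((0,1))$ is a fixed nonnegative, nonzero function.

\subsection{Proof of i)}

Take $\eta=1/2$. All other modes of the total field are outgoing, so their inward flux is nonpositive. By \eqref{layer1}, \eqref{passive}, and \eqref{thev},
\[
c|v|^2\le D\le\Re(u\bar v)\le|\Theta\hat f||v| .
\]
In the strip $0\le\Re z\le1/2$, we have $|\Theta|\le C|z|^2$ and $|\Theta\psi'-\frac23z^3|\le C|z|^4$. Hence $|\hat g+\frac23z^3\hat f|\le C|z|^4|\hat f|$, and so
\[
\big\|g+\tfrac23\rho^3h^{(4)}\big\|_{1/2}\le C\rho^4\|h^{(5)}\|_{1/2}.
\]
Let $h(t)=h_0((t-3)/l)$ with $\rho/\rho_0\le l\le1$. If $\rho_0\le1/2$ is small enough, then
\[
\|g\|_{L^2(3,4)}\ge c\rho^3l^{-7/2}-C\rho^4l^{-9/2}\ge\frac c2\rho^3l^{-7/2},\qquad\|\JJ\|_{H^s}\le Cl^{-s-1/2}.
\]
Choose $l=1$ if $s\ge3$ and $l=\rho/\rho_0$ if $s<3$, and apply \eqref{obs} with $t=7$. \qed

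\subsection{Proof of ii)}

The upper bound follows from Theorem~\ref{thm1}. For the lower bounds, take $\eps_O=\mu_O=I$. It suffices to treat $T<\infty$ and $\beta\le1$. Indeed, the observed norm is nondecreasing in $T$, and if $\sigma+1/T<\rho^4$, then $\sigma+1/T'=\rho^4$ for some $T'\in[\rho^{-4},T)$. Set
\[
A=\rho^{\min\{s,3\}},\qquad B=\beta^{\min\{s/4,1\}},\qquad\delta_T=\sigma+1/T .
\]
We will fix a large constant $L\ge2$, and then a larger constant $L_1$. If $B\le L_1A$, the result follows from i). Assume that $B>L_1A$. Since $B/A\le\max\{1,1/\delta_T\}$, we then have $\delta_T<1/L_1$.

We first choose a resonant frequency. For real $\xi$, one has $\tau(i\xi)=(\xi^4+i\xi)/(1-\xi^2+\xi^4)$. For $\omega\ge1$, the number $\psi'(i\omega)=i\sin\omega+O(1/\omega)$ is purely imaginary, and
\[
\psi(i\omega)+i\psi'(i\omega)\Im\tau(i\rho\omega)=\cos\omega+O(1/\omega+\rho\omega)
\]
is real. Let $\Omega_0\ge2\pi$ be a large absolute constant. Set $\Omega=\Omega_0$ if $s\ge4$ and $\Omega=\Omega_0\beta^{-1/4}$ if $s<4$. Then $\rho\Omega\le\Omega_0\delta_T^{1/4}$ is small for large $L_1$. Hence the function above has a zero $\omega\in[\Omega,2\Omega]$, at which
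\begin{equation}\label{res}
|\psi'(i\omega)|\ge1/2,\qquad|\psi(i\omega)+\tau(i\rho\omega)\psi'(i\omega)|\le C(\rho\omega)^4\le C\delta_T .
\end{equation}

Let $p=\eta+i\omega$ with $\eta=L/T$. Then $\sigma+\eta\le L\delta_T$, which is small for large $L_1$. In $B_{1/2}$, the pair $(u,v)$ of the chosen mode of $U_c$ is a multiple of $(\psi,\psi')(pr)$. In the layer, it solves
\[
u'=(p+\sigma)v,\qquad v'=\Big(p+\frac2{(p+\sigma)r^2}\Big)u .
\]
The matrix of this system is skew-Hermitian up to a bounded term, and it differs by $O(\sigma)$ from the matrix for $\sigma=0$. Moreover, $\psi,\psi',\psi'',\tau$, and $\tau'$ are bounded in the strip $0\le\Re z\le1$. By Gronwall's lemma, the pair $(u,v)$ in \eqref{thev} is therefore a multiple of a vector
\[
(u_1,v_1)=(\psi,\psi')(i\omega)+O(L\delta_T).
\]
By \eqref{res}, $|v_1|\ge1/4$ and $|u_1+\tau(z)v_1|\le CL\delta_T$. Thus \eqref{thev} gives $|v|\ge c|\Theta\hat f|/(L\delta_T)$, and
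\begin{equation}\label{gp}
|\hat g(p)|\ge\Big(\frac{c(\rho\omega)^4}{L\delta_T}-C(\rho\omega)^3\Big)|\hat f(p)|\ge\Big(\frac{cB}L-CA\Big)\omega^s|\hat f(p)| .
\end{equation}
Here and below, $c$ and $C$ are independent of $L$ and $L_1$.

Take $h(t)=e^{i\omega t}h_0(\eta(t-3))$, and set $S=\omega^{s+1}\eta^{-1/2}$. Then $|\hat f(p)|\ge c\omega/\eta$ and $\|\JJ\|_{H^s}\le CS$. For large $L_1$, \eqref{gp} gives $\eta^{1/2}|\hat g(p)|\ge cBS/L$. On the other hand, \eqref{trace} and $|y^\s|\le|u^\s|$ on the line $\Re p=1/T$ give $\|g\|_{1/T}\le CBS$. Splitting the integral defining $\hat g(p)$ at $T-2$ and applying the Cauchy--Schwarz inequality, we obtain
\[
\frac{cBS}L\le C\|g\|_{L^2(-1,T-2)}+Ce^{-L}\|g\|_{1/T}\le C\|g\|_{L^2(-1,T-2)}+Ce^{-L}BS .
\]
Fix $L$ so large that the last term can be absorbed, and then fix $L_1$. By \eqref{obs},
\[
\|\WW(T,\cdot)\|_{L^2(\R^3\setminus B_2)}\ge cL^{-1}B\|\JJ\|_{H^s}.
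\]
The proof is complete. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec-3}

We take $R=2$ and allow constants to depend on $\sigma$ and on a positive lower bound for $\delta$. Let $U_d$ be the transform of $\UU_d$, with coefficients $u^d,v^d$. Let $u^*,v^*$ be the coefficients of the outgoing field $W-\rho^3U_d$.

\begin{lemma}\label{lem-dip}
We have $\sum|u^*(a)|^2\le Ck^8\|J\|^2$.
\end{lemma}

\begin{proof}
The dipole field $U_d$ contains only modes of degree one. As $r\to0$, its electric part is $r^{-3}(3(\mathbf e\cdot E(0))\mathbf e-E(0))+O(r^{-2})$, and similarly for its magnetic part. Hence $v^d=-r^{-3}v^0+O(r^{-1})$. For a mode of degree one, write $(u^0,v^0,y^0)=\alpha\,(\psi,\psi',\sinh)(pr)$. Since $\psi'(z)\sim2z/3$ and $\zeta_1'(z)\sim-z^{-2}$ at zero,
\[
|p\alpha|\le C|U(0)|,\qquad(u^d,v^d)=\tfrac23p^3\alpha\,(\zeta_1,\zeta_1')(pr).
\]
By \eqref{free}, $\rho^3|u^d(a)|\le Ck^3\|J\|$. Together with Proposition~\ref{pro1}, this proves the lemma for $k>1/2$.

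Let $k\le1/2$, and evaluate the coefficients at $\rho$. By Lemma~\ref{lem-out} and \eqref{evan}, outgoing modes satisfy $u=-\tau_nv$ with $\Re\tau_n\ge0$ and $|\tau_n|\le C\theta k$. For the total field, this gives
\[
\Re(u\bar v)\le|u^0+\tau_nv^0||v|\le C\theta k|y^0||v| .
\]
From \eqref{passive}, \eqref{layer1}, and \eqref{small}, we derive that
\[
\sum n^{-3}\theta^2|v|^2\le Ck^2\sum n^3|y^0|^2\le Ck^4\|J\|^2 .
\]
For $n=1$ and $z=\rho p$, we have $|v^0+\rho^3v^d|=|\alpha||\psi'(z)+\frac23z^3\zeta_1'(z)|\le Ck|y^0|$. For $n\ge2$, we have $v^d=0$ and $|v^0|\le2|y^0|$. Thus \eqref{small} gives $\sum|v^0+\rho^3v^d|^2\le Ck^4\|J\|^2$. Finally, $v^*=v-(v^0+\rho^3v^d)$ and, as in \eqref{small},
\[
|u^*(a)|\le3k^n|\tau_n||v^*(\rho)|\le Ck^2n^{-3/2}\theta|v^*(\rho)| .
\]
The conclusion follows by summation.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm3}.} Assume first that $\JJ=\partial_t\JJ_0$ with $\JJ_0\in X^5$. Then $\theta^{-1}\|\hat\JJ\|=\pp\|\hat\JJ_0\|$. Lemmas~\ref{lem-time} and \ref{lem-dip}, applied to band-limited truncations, give
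\[
\|\WW-\rho^3\UU_d\|_{L^\infty((0,T);L^2(\R^3\setminus B_2))}\le C\rho^4\|\JJ_0\|_{H^5}.
\]
If $T=\infty$, we apply this on finite intervals; the constant is uniform since $\delta\ge\sigma>0$.

Such sources are dense in $X^3$. Indeed, convolution with a mollifier supported in $t>0$ shows that $X^5$ is dense. For $\JJ\in X^5$, the time derivative of $\int_0^te^{-l(t-t')}\JJ(t')\,dt'\in X^5$ tends to $\JJ$ in $H^3$ as $l\to0^+$, by Plancherel's theorem.

It remains to note that both sides are uniformly bounded operators on $X^3$. For $\rho^{-3}\WW$, this is Theorem~\ref{thm1}. For $\UU_d$, we have
\[
|\UU_d(t,x)|\le C|x|^{-1}\sum_{j=0}^2|\partial_t^j\UU(t-|x|,0)|\quad\mbox{for }|x|\ge2,
\]
and $\|\UU(\cdot,0)\|_{H^2(\R)}\le C\|\JJ\|_{H^3}$ by \eqref{free}, on letting $\eta\to0$. The proof is complete. \qed

\end{document}
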